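\documentclass[12pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\setlist{itemsep=1pt,parsep=0pt,topsep=3pt}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of the bandwidth theorem for arrangeable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  B\"ottcher, Taraz and W\"urfl [Random Structures Algorithms 48, 270--289]
  proved that large $n$-vertex graphs of minimum degree at least
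  $(\frac{r-1}{r}+\gamma)n$ contain every $r$-chromatic, $a$-arrangeable
  $n$-vertex graph~$H$ with small bandwidth and
  $\Delta(H)\le\sqrt n/\log n$. We give a short proof of this theorem that
  needs no Blow-up Lemma and no super-regular pairs. It consists of one pass
  of a greedy algorithm, followed by Hall's Theorem.

  The same proof allows $\Delta(H)\le\beta n/\log n$ for a small
  constant~$\beta$. This is best possible up to the value of~$\beta$, and
  settles a question raised by those authors.
\end{abstract}

\section{Introduction}

Which spanning subgraphs does a large minimum degree force? Classical answers
were given by Dirac~\cite{Dirac} for Hamilton cycles and by Hajnal and
Szemer\'edi~\cite{HajSze} for clique factors. Many more followed once
Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS97} had complemented the
Regularity Lemma with their Blow-up Lemma. One of the most general is the
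Bandwidth Theorem of B\"ottcher, Schacht and Taraz~\cite{BST}. It says that
minimum degree $(\frac{r-1}r+\gamma)n$ forces all $r$-chromatic $n$-vertex
graphs of bounded maximum degree and sufficiently small linear bandwidth.
Recall that the \emph{bandwidth} of a graph is the least~$b$ for which its
vertices can be lined up so that adjacent vertices are at most~$b$ positions
apart.

B\"ottcher, Taraz and W\"urfl relaxed the assumption of bounded degree with
the help of the following notion, due to Chen and Schelp~\cite{CheSch}.

\begin{defi}[$a$-arrangeable]
  An ordering $x_1,\dots,x_n$ of the vertices of a graph is
  \emph{$a$-arrangeable} if, for each~$i$, at most~$a$ of the vertices
  $x_1,\dots,x_i$ have a neighbour in $N(x_i)\cap\{x_{i+1},\dots,x_n\}$. A
  graph is $a$-arrangeable if it has such an ordering.
\end{defi}

Graphs of bounded degree and planar graphs have bounded
arrangeability~\cite{CheSch}.

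\begin{thm}[B\"ottcher, Taraz, W\"urfl~\cite{BTW}]\label{thm:BTW}
  Given $r,a\in\N$ and $\gamma>0$, there is $\beta>0$ such that, for all
  large~$n$, every $n$-vertex graph~$G$ with
  $\delta(G)\ge(\frac{r-1}r+\gamma)n$ contains every $r$-chromatic,
  $a$-arrangeable $n$-vertex graph~$H$ of bandwidth at most $\beta n$ with
  $\Delta(H)\le\sqrt n/\log n$.
\end{thm}

The proof in~\cite{BTW} rests on two substantial earlier results: the
partitioning lemma for~$G$ from~\cite{BST}, and the Blow-up Lemma for
arrangeable graphs of B\"ottcher, Kohayakawa, Taraz and W\"urfl~\cite{BKTW}.
We know of no other proof. Lee~\cite{Lee} treated the wider class of
degenerate graphs, but only for almost spanning~$H$ of bandwidth at most
$n^{1-\eps}$. Lang and Sanhueza-Matamala~\cite{LS} and Wang and Wei~\cite{WW}
found spanning blow-ups of cycles and of their powers, with parts of
logarithmic size. Neither line of work covers Theorem~\ref{thm:BTW}.

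Here we prove Theorem~\ref{thm:BTW} directly. Apart from standard
concentration inequalities, we quote only the Regularity Lemma, the
Hajnal--Szemer\'edi Theorem and Hall's Theorem. At no extra cost the argument
gives a better degree bound, whose possibility was raised in the concluding
remarks of~\cite{BTW}.

\begin{thm}[Main result]\label{thm:main}
  Given $r,a\in\N$ and $\gamma>0$, there is $\beta>0$ such that, for all
  large~$n$, every $n$-vertex graph~$G$ with
  $\delta(G)\ge(\frac{r-1}r+\gamma)n$ contains every $r$-colourable,
  $a$-arrangeable $n$-vertex graph~$H$ of bandwidth at most $\beta n$ with
  $\Delta(H)\le\beta n/\log n$.
\end{thm}

Since $\sqrt n\le\beta n$ for large~$n$, this contains Theorem~\ref{thm:BTW},
and hence also the Bandwidth Theorem.

\paragraph{Earlier ideas.}
Several ingredients of the proof are known. The greedy embedding along an
arrangeable ordering is that of Chen and Schelp~\cite{CheSch}. From~\cite{BKTW}
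we take the use of a reserve for vertices that run out of candidates. We also
follow that paper in finishing with a matching on an independent set of low
degree vertices, an idea going back to~\cite{KSS97,RodRuc}. Random assignments
of pieces of~$H$, joined by walks through cliques, were used by Condon, Kim,
K\"uhn and Osthus~\cite{CKKO}; for related allocation and connection arguments
see~\cite{HJL,WW}. Property~\ref{E3} below is a relative of the reservoir sets
of B\"ottcher, Montgomery, Parczyk and Person~\cite{BMPP}. Finally,
Claim~\ref{cl:poor} is a variant of the Cauchy--Schwarz argument behind the
degree and co-degree criterion for regularity, which is also used
in~\cite{BKTW,RodRuc}.

\paragraph{Organisation.}
Section~\ref{sec:outline} sketches the argument. We prepare~$G$ and~$H$ in
Section~\ref{sec:lemmas} and describe and analyse the greedy algorithm in
Section~\ref{sec:greedy}. Section~\ref{sec:proof} completes the proof of
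Theorem~\ref{thm:main}, and Section~\ref{sec:concl} contains some remarks.

\section{Outline}\label{sec:outline}

We take a regular partition of~$G$, cut~$H$ into segments along its bandwidth
ordering, and send each segment to a random $r$-clique of the reduced graph.
Every cluster then receives roughly the right number of vertices. We put aside
a large independent set~$X$ of low degree vertices, embed $H-X$ greedily, and
match~$X$ to the vertices of~$G$ that are left. Two observations make this
simple plan work.

The first replaces the preparation of~$G$ in~\cite{BST,BTW}. We use \emph{all}
$r$-cliques of the reduced graph, and not just those of one clique factor. As
a result, \emph{every} vertex of~$G$ will be able to host many vertices
of~$X$ from \emph{every} cluster. So exceptional vertices, vertices of
atypical degree and surplus vertices can be handed to whichever cluster is
short of vertices. No pair has to be made super-regular, and no cluster sizes
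have to be adjusted in advance.

The second replaces the Blow-up Lemma. Whenever a candidate set shrinks, we
record its deviation from the ideal outcome as a vector. Regularity lets us
keep each new vector almost orthogonal to most of the earlier ones. Few of
these vectors can then correlate with any one set~$S$, so most candidate sets
meet~$S$ substantially. This holds deterministically and for all~$S$ at once,
including sets that depend on the embedding. We use it three times: to show
that the algorithm does not get stuck, to obtain the hosting property above,
and to verify Hall's condition.

\section{Lemmas for $G$ and $H$}\label{sec:lemmas}

Throughout we assume $a\ge1$, $r\ge2$ and $\gamma<1/r$, which loses nothing.
Logarithms are natural. For a vertex set~$A$ we write $\one_A$ for its
indicator function and $\deg(A):=\sum_{x\in A}\deg(x)$. In an $a$-arrangeable
ordering each vertex has at most~$a$ earlier neighbours, as one sees by
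applying the definition to the last of them. Hence in an $a$-arrangeable graph
\begin{equation}\label{eq:sparse}
  \text{every vertex set $A$ spans at most $a|A|$ edges.}
\end{equation}

A pair $(A,B)$ of disjoint vertex sets has \emph{density}
$d(A,B):=e(A,B)/(|A||B|)$. It is \emph{$\eps$-regular} if
$|d(A',B')-d(A,B)|\le\eps$ whenever $A'\subseteq A$ and $B'\subseteq B$
satisfy $|A'|\ge\eps|A|$ and $|B'|\ge\eps|B|$. We quote the following two
theorems.

\begin{thm}[Regularity Lemma, degree form; see~\cite{KomSim,KueOst}]\label{thm:reg}
  For all $\eps,d>0$ and $k_0\in\N$ there is~$K$ such that every graph~$G$ on
  $n\ge K$ vertices has a spanning subgraph~$G'$ and a vertex partition
  $V_0,\dots,V_k$ with the following properties. We have $k_0\le k\le K$,
  $|V_0|\le\eps n$ and $|V_1|=\dots=|V_k|$. Every vertex~$v$ satisfies
  $\deg_{G'}(v)\ge\deg_G(v)-(d+\eps)n$. In~$G'$ the sets $V_1,\dots,V_k$ are
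  independent, and each pair of them is $\eps$-regular with density~$0$ or at
  least~$d$.
\end{thm}

\begin{thm}[Hajnal, Szemer\'edi~\cite{HajSze}]\label{thm:HS}
  If $r$ divides~$k$, then every $k$-vertex graph of minimum degree at least
  $\frac{r-1}rk$ has a $K_r$-factor.
\end{thm}

Regularity will be used only in the following form.

\begin{prop}\label{prop:reg}
  If $(A,B)$ is $\eps$-regular with $|A|=|B|=m$, and $g\colon B\to[-1,1]$, then
  \[
    \sum_{u\in A}\Big|\sum_{v\in B}g(v)\big(d(A,B)-\one_{N(u)}(v)\big)\Big|
    \le4\eps m^2 .
  \]
\end{prop}

\begin{proof}
  The left-hand side is convex in~$g$, so we may assume that $g$ has
  values~$\pm1$. Split~$B$ by the sign of~$g$, and~$A$ by the sign of the
  inner sum. The left-hand side becomes a signed sum of four terms
  $d(A,B)|A'||B'|-e(A',B')$. Each has absolute value at most $\eps m^2$: by
  regularity if $|A'|,|B'|\ge\eps m$, and trivially otherwise.
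\end{proof}

Our lemma for~$G$ provides a regular partition together with a
\emph{reserve}~$V^*$.

\begin{lem}[Lemma for $G$]\label{lem:G}
  Let $d:=\gamma/(20r)$ and $0<\eps\le d$. There is~$K$ such that, for
  large~$n$, every $n$-vertex graph~$G$ with
  $\delta(G)\ge(\frac{r-1}r+\gamma)n$ has a spanning subgraph~$G'$, a vertex
  partition $V_0,\dots,V_k$ and a vertex set~$V^*$ for which the following
  holds in~$G'$, for some graph~$R$ on~$[k]$.
  \begin{enumerate}[label=\textup{(G\arabic*)}]
  \item\label{G1} $2r/\gamma\le k\le K$, $r$ divides~$k$, $|V_0|\le\eps n$ and
    $|V_1|=\dots=|V_k|=:m$.
  \item\label{G2} $\delta(R)\ge(\frac{r-1}r+\frac\gamma2)k$, and $(V_i,V_j)$
    is $\eps$-regular of density at least~$d$ if $ij\in E(R)$.
  \item\label{G3} $dm\le|V_i\cap V^*|\le m/(3r)$ for all $i\in[k]$.
  \item\label{G4} Every vertex~$v$ sees at least $(\frac{r-1}r+\frac\gamma2)k$
    indices $j\in[k]$, where $v$ \emph{sees}~$j$ if it has at least $dm$
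    neighbours in $V_j\cap V^*$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Apply Theorem~\ref{thm:reg} with $\eps/2$, $d$ and
  $k_0=\lceil3r/\eps\rceil$, and move fewer than~$r$ clusters to~$V_0$ to
  obtain~\ref{G1}. Let~$R$ record the pairs of positive density. In~$G'$ every
  vertex has at least $(\frac{r-1}r+\frac34\gamma)km$ neighbours
  outside~$V_0$. So it has at least $\gamma m/4$ neighbours in each of at
  least $(\frac{r-1}r+\frac\gamma2)k$ clusters. Applied to one vertex of each
  cluster, this gives~\ref{G2}. Now put each vertex into~$V^*$ independently
  with probability $1/(4r)$. As $\gamma m/(16r)=\frac54dm$, Chernoff's bound
  shows that~\ref{G3} and~\ref{G4} hold with high probability.
\end{proof}

Let $\cQ$ be the set of \emph{ordered} $r$-cliques $Q=(Q_1,\dots,Q_r)$ of~$R$.
Note that
\begin{equation}\label{eq:common}
  \text{any $r$ subsets of $[k]$ of size at least
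  $(\tfrac{r-1}r+\tfrac\gamma2)k$ share at least $\gamma k$ elements.}
\end{equation}

\begin{prop}\label{prop:cliques}
  Let $R$ be as in Lemma~\ref{lem:G}.
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item\label{Ka} One can walk in~$\cQ$ from any clique to any other in at
    most~$r^2$ steps, changing one entry per step.
  \item\label{Kb} There is a probability distribution~$\nu$ on~$\cQ$ under
    which each entry is uniform on~$[k]$, and such that
    $\nu(Q)\ge\gamma/(4k^r)$ for all $Q\in\cQ$.
  \end{enumerate}
\end{prop}

\begin{proof}
  \ref{Ka} Suppose the current clique agrees with the target~$Q'$ in its first
  $s-1$ entries. For $j=s+1,\dots,r$ in turn, replace the $j$-th entry by a
  common neighbour of~$Q'_s$ and the other $r-1$ current entries. It exists
  by~\eqref{eq:common}. Afterwards we may replace the $s$-th entry by~$Q'_s$.
  Do this for $s=1,\dots,r$.

  \ref{Kb} Choose $t:=\lfloor\gamma k/(2r)\rfloor\ge\gamma k/(4r)$ disjoint
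  $r$-subsets of~$[k]$ uniformly at random, and keep those that are cliques.
  Deleting their vertices leaves minimum degree at least $\frac{r-1}rk$, so by
  Theorem~\ref{thm:HS} they extend to a $K_r$-factor of~$R$. Let~$\nu$ be the
  distribution of a uniformly random clique of this factor, in uniformly
  random order. Then each entry is uniform, and
  $\nu(Q)\ge t\binom kr^{-1}\cdot\frac rk\cdot\frac1{r!}\ge\gamma/(4k^r)$.
\end{proof}

The lemma for~$H$ distributes the vertices of~$H$ over the cliques according
to~$\nu$.

\begin{lem}[Lemma for $H$]\label{lem:H}
  Given $a,r,K$ and $\xi>0$, the following holds for all small $\beta>0$ and
  large~$n$. Let $R$ and~$\nu$ be as above. Let~$H$ be an $a$-arrangeable
  $n$-vertex graph of bandwidth at most $\beta n$ with a proper colouring
  $\sigma\colon V(H)\to[r]$, and let~$\cA$ consist of at most four subsets
  of~$V(H)$. Then there is a map $q\colon V(H)\to\cQ$ such that, with
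  \[
    f(x):=q(x)_{\sigma(x)},\qquad T_Q:=q^{-1}(Q),\qquad W_i:=f^{-1}(i),
  \]
  we have the following for all $Q\in\cQ$, $i\in[k]$ and $A\in\cA$.
  \begin{enumerate}[label=\textup{(H\arabic*)}]
  \item\label{H1} $f$ is a homomorphism from~$H$ to~$R$.
  \item\label{H2} $q$ takes at most three values on any neighbourhood, and at
    most $\xi n$ vertices~$x$ have a neighbour~$y$ with $q(y)\ne q(x)$.
  \item\label{H3} $\deg(T_Q)\le8a|T_Q|$, and $\deg(N(x))\le\xi n$ for every
    vertex~$x$.
  \item\label{H4} $|A\cap T_Q|=\nu(Q)|A|\pm\xi n$ and
    $|A\cap W_i|=|A|/k\pm\xi n$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Let $L$ be large in terms of $a,r,K,\xi$, and let $\beta\le1/(2L^2)$. Cut
  the bandwidth ordering into~$L^2$ intervals, called \emph{blocks}, whose
  sizes differ by at most one. Every edge lies within one block or two
  consecutive blocks. Group the blocks into~$L$ \emph{segments} of~$L$
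  consecutive blocks, and draw $Q^1,\dots,Q^L$ independently from~$\nu$. Label
  the blocks of the $s$-th segment with~$Q^s$, except that for $s\ge2$ its
  first~$r^2$ blocks are labelled along a walk from~$Q^{s-1}$ to~$Q^s$, as in
  Proposition~\ref{prop:cliques}\ref{Ka}. Thus consecutive labels differ in at
  most one entry. Let $q(x)$ be the label of the block containing~$x$.

  If $xy$ is an edge, then $q(x)$ and $q(y)$ agree in at least one of the two
  positions $\sigma(x)$ and $\sigma(y)$. So $f(x)$ and $f(y)$ are different
  entries of one clique, which gives~\ref{H1}.

  The first $r^2+1$ blocks and the last block of each segment contain in total
  at most $2(r^2+2)n/L\le\xi n/2$ vertices. Any other vertex of the $s$-th
  segment is mapped to~$Q^s$, and so are its neighbours. As every
  neighbourhood lies in three blocks, \ref{H2} follows.

  The edges meeting a block~$B$ lie within three blocks, so
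  by~\eqref{eq:sparse} there are at most $4a|B|$ of them. Hence
  $\deg(B)\le8a|B|$. This gives~\ref{H3}, because $T_Q$ is a union of blocks
  and $\deg(N(x))\le48an/L^2$.

  For~\ref{H4}, pretend that the whole $s$-th segment is mapped to~$Q^s$, for
  each~$s$. This changes each count by at most $\xi n/2$. It turns the count
  into a sum of~$L$ independent variables in $[0,2n/L]$, and this sum has mean
  $\nu(Q)|A|$ or $|A|/k$, respectively. By Chebyshev's inequality it deviates
  from its mean by more than $\xi n/2$ with probability at most
  $16/(\xi^2L)$. There are at most $4(K^r+K)$ counts, so some outcome
  satisfies~\ref{H4}.
\end{proof}

\section{A greedy embedding of most of $H$}\label{sec:greedy}

We now fix the setting for the rest of the proof. Given $r$, $a$
and~$\gamma$, put
\[
  d:=\frac\gamma{20r},\quad D:=4a,\quad p:=\frac{d^{D+1}}4,\quad
  \lambda:=\frac p{4D},\quad c:=\frac{p^D\lambda\gamma^r}{24},\quad
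  \rho:=\frac{cd^D}{4r},
\]
so that $3r\rho<c\le p/2$. Choose~$\eps$ small in terms of these constants,
and let~$K$ be given by Lemma~\ref{lem:G}. Then choose~$\xi$, $\beta$ and
$1/n$, in this order, each small in terms of all earlier constants.

Let $G$ and~$H$ be as in Theorem~\ref{thm:main}. Apply Lemma~\ref{lem:G} and
replace~$G$ by~$G'$. By~\eqref{eq:sparse}, at least half of the vertices
of~$H$ have degree at most~$D$. So, after renaming the colours of a proper
$r$-colouring~$\sigma$, there is a set~$X$ of at least $n/(2r)$ vertices of
colour~$r$ and degree at most~$D$. Choose $Y\subseteq X$ of size
$\lceil\lambda n\rceil$, and let~$Z$ be the set of all neighbours of vertices
in~$Y$. Then $Z\cap X=\emptyset$ and $|Z|\le pn/4+D$.

Apply Lemma~\ref{lem:H} with $\cA=\{V(H),X,Y,Z\}$. Since
$m\le n/k\le(1+2\eps)m$, property~\ref{H4} gives, for every $i\in[k]$,
\begin{equation}\label{eq:W}
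  |W_i|=(1\pm3\eps)m,\qquad
  |W_i\setminus X|\le\big(1-\tfrac1{2r}+4\eps\big)m,\qquad
  |W_i\cap Z|\le\tfrac12pm .
\end{equation}
Let $Y_Q$ be the set of those $y\in Y\cap T_Q$ whose neighbours all lie
in~$T_Q$. Recall that $\nu(Q)\ge\gamma/(4k^r)$ and
$\sum_{Q\ni i}\nu(Q)=r/k$. As~$\xi$ is small, \ref{H2} and~\ref{H4} give, for
all $Q\in\cQ$ and $i\in[k]$,
\begin{equation}\label{eq:T}
  \xi n\le\sqrt\eps\,|T_Q|,\qquad
  \sum_{Q\ni i}|T_Q|\le3rm,\qquad
  |Y_Q|\ge\tfrac12\lambda\nu(Q)n\ge\frac{\lambda\gamma m}{8k^{r-1}} .
\end{equation}

The aim of this section is the following lemma. In it, $C(x)$ is the set of
vertices in~$V_{f(x)}$ adjacent to all of $\phi(N(x))$, and a vertex of~$G$ is
\emph{unused} if it is not in the image of~$\phi$.

\begin{lem}[Embedding lemma]\label{lem:embed}
  There is an embedding~$\phi$ of $H-X$ into~$G$ such that for each $i\in[k]$
  we have $\phi(W_i\setminus X)\subseteq V_i$ and the following.
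  \begin{enumerate}[label=\textup{(E\arabic*)}]
  \item\label{E1} For every $x\in X\cap W_i$, at least $2pm$ vertices of
    $C(x)$ are unused.
  \item\label{E2} For every $S\subseteq V_i$ with $|S|\ge cm/2$, fewer than
    $cm$ vertices $x\in X\cap W_i$ have $C(x)\cap S=\emptyset$.
  \item\label{E3} For every $v\in V(G)$, at least $cm$ vertices
    $x\in X\cap W_i$ have $\phi(N(x))\subseteq N(v)$.
  \end{enumerate}
\end{lem}

\paragraph{The algorithm.}
Fix an $a$-arrangeable ordering of~$H$. We embed the vertices outside~$X$ one
by one in this order. Direct each edge that meets~$X$ towards~$X$, and each
other edge towards its later end. We write $wz$ for an arc from~$w$ to~$z$.
All in-degrees are at most~$D$. An arc is \emph{old} once its tail has been
embedded. At any stage, the \emph{candidate set} of $z\in V(H)$ is
\[
  C(z):=\{v\in V_{f(z)}\colon v\in N(\phi(w))\text{ for all old arcs }wz\}.
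\]
It may contain used vertices. For $z\notin X$ it no longer changes once it is
the turn of~$z$. For $z\in X$ its final value is the set in
Lemma~\ref{lem:embed}.

For real functions on $V(G)$ put $\ip gh:=\frac1m\sum_vg(v)h(v)$. Suppose it
is the turn of~$w$. For $u\in V_{f(w)}$ and an arc~$wz$, define the
\emph{error function}
\[
  h^u_{wz}:=\one_{C(z)}\cdot\big(d(V_{f(w)},V_{f(z)})-\one_{N(u)}\big).
\]
It has values in $[-1,1]$ and vanishes outside~$V_{f(z)}$. When $\phi(w)$ has
been chosen, we store $h_{wz}:=h^{\phi(w)}_{wz}$, which is never updated. Call
$u\in V_{f(w)}$ \emph{safe} if every arc~$wz$ satisfies, with $Q=q(z)$,
\begin{equation}\label{eq:safe}
  \big|\ip{h^u_{wz}}{\one_{V^*}}\big|\le\sqrt\eps
  \qquad\text{and}\qquad
  \sum_{\substack{w'z'\text{ old}\\ z'\in T_Q}}
  \deg(z')\,\big|\ip{h^u_{wz}}{h_{w'z'}}\big|\le\sqrt\eps\,|T_Q| .
\end{equation}
The \emph{options} of~$w$ are the safe unused vertices of~$C(w)$. The rule of
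the algorithm is this.
\begin{quote}
  If $w\notin Z$ and $w$ has an option outside~$V^*$, let $\phi(w)$ be any
  such option. Otherwise choose $\phi(w)$ uniformly at random among the
  options in~$V^*$.
\end{quote}

\paragraph{The analysis.}
The next three claims hold at every stage of every run.

\begin{claim}\label{cl:safe}
  At the turn of~$w$, at most $pm$ vertices of $V_{f(w)}$ are not safe.
\end{claim}

\begin{proof}
  Fix an arc~$wz$. By~\ref{H1}, \ref{G2} and Proposition~\ref{prop:reg}, we
  have $\sum_{u\in V_{f(w)}}|\ip{h^u_{wz}}g|\le4\eps m$ for every
  function~$g$ with values in $[-1,1]$. By~\ref{H3}, the coefficients
  $\deg(z')$ in~\eqref{eq:safe} sum to at most $D\deg(T_Q)\le2D^2|T_Q|$. So by
  Markov's inequality at most $(4+8D^2)\sqrt\eps\,m$ vertices~$u$
  violate~\eqref{eq:safe} for this arc.

  Condition~\eqref{eq:safe} depends on~$z$ only through $q(z)$, $\sigma(z)$
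  and the set of embedded in-neighbours of~$z$. If $z$ comes after~$w$, then
  by arrangeability this set lies in a set of size at most~$a$ that depends
  only on~$w$. At most~$a$ neighbours of~$w$ come before~$w$. By~\ref{H2}
  there are thus at most $3r2^a+a$ different conditions, and the claim follows
  as~$\eps$ is small.
\end{proof}

For $S\subseteq V(G)$, call $z\in V(H)$ \emph{$S$-poor} if
\[
  |C(z)\cap S|<d^D|S\cap V_{f(z)}|-\rho m .
\]
Since $d^{D+1}=4p$ and $\rho\le p$,
\begin{equation}\label{eq:rich}
  \text{if $|S\cap V_{f(z)}|\ge dm$ and $z$ is not $S$-poor, then }
  |C(z)\cap S|\ge3pm .
\end{equation}
The following claim is the heart of the proof.

\begin{claim}\label{cl:poor}
  No vertex is $V^*$-poor. For every $S\subseteq V(G)$ and $Q\in\cQ$, the
  set~$P$ of $S$-poor vertices in~$T_Q$ satisfies $\deg(P)\le\rho|T_Q|$. In
  particular, each~$W_i$ contains at most $3r\rho m$ vertices that are
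  $S$-poor.
\end{claim}

\begin{proof}
  When an arc~$wz$ becomes old, the quantity $s=|C(z)\cap S|$ changes to
  \[
    d(V_{f(w)},V_{f(z)})\,s-m\ip{h_{wz}}{\one_S}\ge ds-m\ip{h_{wz}}{\one_S}.
  \]
  This happens at most~$D$ times for each~$z$. Hence every $S$-poor vertex~$z$
  is the head of an old arc $e(z)$ with $\ip{h_{e(z)}}{\one_S}>\rho/D$. For
  $S=V^*$ the first condition in~\eqref{eq:safe} rules this out.

  For general~$S$, put $g:=\sum_{z\in P}\deg(z)h_{e(z)}$. This function
  vanishes outside the~$r$ clusters of~$Q$. By the Cauchy--Schwarz inequality,
  \[
    \Big(\frac\rho D\deg(P)\Big)^2\le\ip g{\one_S}^2\le r\ip gg
    =r\sum_{z,z'\in P}\deg(z)\deg(z')\ip{h_{e(z)}}{h_{e(z')}} .
  \]
  Fix $z\in P$, let~$w$ be the tail of $e(z)$, and consider the terms
  $\deg(z')|\ip{h_{e(z)}}{h_{e(z')}}|$. Those for which $e(z')$ also has
  tail~$w$ sum to at most $\deg(N(w))\le\xi n\le\sqrt\eps|T_Q|$, by~\ref{H3}
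  and~\eqref{eq:T}. Those for which $e(z')$ has an earlier tail sum to at most
  $\sqrt\eps|T_Q|$, because $\phi(w)$ was safe. By symmetry in~$z$ and~$z'$ we
  obtain $\ip gg\le3\sqrt\eps\deg(P)|T_Q|$. Therefore
  \[
    \deg(P)\le3rD^2\rho^{-2}\sqrt\eps\,|T_Q|\le\rho|T_Q| .
  \]
  The last assertion follows from~\eqref{eq:T}, since poor vertices have
  positive degree and $W_i\subseteq\bigcup_{Q\ni i}T_Q$.
\end{proof}

\begin{claim}\label{cl:reserve}
  For each $i\in[k]$, at most $pm$ vertices of $V_i\cap V^*$ are used.
\end{claim}

\begin{proof}
  Let~$S$ be the set of currently unused vertices in $V_i\setminus V^*$.
  By~\ref{G3} and~\eqref{eq:W} we have $|S|\ge(\frac1{6r}-4\eps)m\ge dm$.
  Suppose that $z\in W_i\setminus Z$ has been embedded into~$V^*$. At its turn
  the vertices of $C(z)\cap S$ were unused but were not options, so they were
  not safe. Hence $|C(z)\cap S|\le pm$ by Claim~\ref{cl:safe}, and~$z$ is
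  $S$-poor by~\eqref{eq:rich}. By Claim~\ref{cl:poor} and~\eqref{eq:W}, the
  number of used vertices in $V_i\cap V^*$ is at most
  $3r\rho m+|W_i\cap Z|\le pm$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:embed}]
  No vertex~$z$ is ever $V^*$-poor. So by~\ref{G3}, \eqref{eq:rich} and
  Claim~\ref{cl:reserve}, the set $C(z)\cap V^*$ always contains at least
  $2pm$ unused vertices. By Claim~\ref{cl:safe} the algorithm therefore never
  gets stuck, and it produces an embedding satisfying~\ref{E1}. If~$S$ is as
  in~\ref{E2}, then $d^D|S|>\rho m$, so every $x\in W_i$ with
  $C(x)\cap S=\emptyset$ is $S$-poor. Thus~\ref{E2} follows from
  Claim~\ref{cl:poor}.

  It remains to show that~\ref{E3} fails for fixed~$v$ and~$i$ with
  probability at most~$n^{-3}$. A union bound over the $kn$ choices of~$v$
  and~$i$ then completes the proof.

  Let~$\cQ'$ consist of the cliques $Q\in\cQ$ such that $Q_r=i$ and~$v$ sees
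  $Q_1,\dots,Q_{r-1}$. Choose these $r-1$ entries one at a time. Each must be
  seen by~$v$, and adjacent to~$i$ and to at most $r-2$ earlier entries. So
  \ref{G2}, \ref{G4} and~\eqref{eq:common} give
  $|\cQ'|\ge(\gamma k)^{r-1}$. By~\eqref{eq:T}, the set
  $Y':=\bigcup_{Q\in\cQ'}Y_Q\subseteq X\cap W_i$ has size at least
  $\lambda\gamma^rm/8$, and hence $p^D|Y'|\ge3cm$.

  Put $S:=N(v)\cap V^*$, and let $Z'\subseteq Z$ be the set of neighbours of
  vertices in~$Y'$. Each $z\in Z'$ lies in~$T_Q$ for some $Q\in\cQ'$ and has
  $\sigma(z)\ne r$. So $v$ sees $f(z)$, that is, $|S\cap V_{f(z)}|\ge dm$.
  Call~$z$ \emph{lucky} if it is $S$-poor at its turn or $\phi(z)\in S$.
  If~$z$ is not $S$-poor at its turn, then by~\eqref{eq:rich} and
  Claims~\ref{cl:safe} and~\ref{cl:reserve}, at least $pm$ of its at most~$m$
  options in~$V^*$ lie in~$S$. Thus, whatever happened before its turn, $z$ is
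  lucky with probability at least~$p$. We can therefore couple the algorithm
  with independent coins, one for each $z\in Z'$ and each showing heads with
  probability~$p$, so that $z$ is lucky whenever its coin shows heads.

  Let~$F$ count the $y\in Y'$ all of whose neighbours get heads. Then
  $\mathbb EF\ge p^D|Y'|\ge3cm$. The coin of~$z$ changes~$F$ by at most
  $b_z:=|N(z)\cap Y'|$, and $\sum_zb_z^2\le\Delta(H)Dn$. McDiarmid's
  inequality~\cite{McD} bounds $\mathbb P(F\le\mathbb EF-t)$ by
  $\exp(-2t^2/\sum_zb_z^2)$. Since $m\ge n/(2K)$ and
  $\Delta(H)\le\beta n/\log n$, we get
  \[
    \mathbb P(F<2cm)\le\exp\Big(-\frac{c^2\log n}{2K^2D\beta}\Big)\le n^{-3}.
  \]

  Suppose that $F\ge2cm$. By Claim~\ref{cl:poor} and~\eqref{eq:T}, at most
  $\sum_{Q\in\cQ'}\rho|T_Q|\le3r\rho m<cm$ vertices of~$Y'$ have a neighbour
  that is $S$-poor at the end of the algorithm, or equivalently at its own
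  turn. So for at least $cm$ vertices $y\in Y'$, all neighbours are lucky and
  none is $S$-poor. These~$y$ satisfy $\phi(N(y))\subseteq N(v)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

All that is left is to match~$X$ to the unused vertices.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Take~$\phi$ from Lemma~\ref{lem:embed}. Let~$U$ be the set of unused
  vertices of~$G$, which includes~$V_0$, and put $X_i:=X\cap W_i$. Then
  $|U|=|X|$, and~\eqref{eq:W} gives
  $|U\cap V_i|-|X_i|=m-|W_i|=\pm3\eps m$. We partition~$U$ into sets
  $U_1,\dots,U_k$ with $|U_i|=|X_i|$. To do so, first put as many vertices of
  $U\cap V_i$ into~$U_i$ as possible, and then fill the vacant places
  arbitrarily. The sets~$U_i$ and $U\cap V_i$ differ in at most
  $3\eps m\le cm/2$ vertices.

  Join $x\in X_i$ to $u\in U_i$ if $\phi(N(x))\subseteq N(u)$. As~$X$ is
  independent, perfect matchings in these~$k$ bipartite graphs extend~$\phi$
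  to an embedding of~$H$. By~\ref{E1} and~\ref{E3}, each of the graphs has
  minimum degree at least~$cm$.

  Suppose that Hall's condition fails for $A\subseteq X_i$, and let
  $B\subseteq U_i$ be the set of vertices with no neighbour in~$A$. Then
  $|A|+|B|>|X_i|=|U_i|$, so both sets are non-empty. A vertex of~$A$ has all
  its neighbours in $U_i\setminus B$, whence $|A|>|U_i\setminus B|\ge cm$.
  Symmetrically $|B|>cm$. So $S:=B\cap V_i$ has at least $cm/2$ vertices, and
  by~\ref{E2} some $x\in A$ has $C(x)\cap S\ne\emptyset$. This gives an edge
  between~$A$ and~$B$, a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

\paragraph{Optimality of Theorem~\ref{thm:main}.}
For $r\ge2$ the order $n/\log n$ cannot be improved. This is shown by the
argument that Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS01} gave for
trees. Fix~$\pi$ with $\frac{r-1}r+\gamma<\pi<1$. With high probability the
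random graph $G(n,\pi)$ satisfies our minimum degree condition and has no
dominating set of size at most $\eta\log n$, for some $\eta=\eta(\pi)>0$. It
then contains no spanning forest of $\lfloor\eta\log n\rfloor$ stars of nearly
equal sizes. Such a forest is bipartite and $1$-arrangeable, and its maximum
degree and bandwidth are $O(n/\log n)$.

\paragraph{Blow-up Lemmas.}
The Blow-up Lemma for arrangeable graphs fails when $\Delta(H)$ is much larger
than~$\sqrt n$, see~\cite{BKTW}. This does not conflict with our result. That
lemma makes no assumption on the bandwidth, whereas Claim~\ref{cl:poor} uses
the bandwidth through~\ref{H3}: the neighbours of a single vertex carry only a
tiny share of the degree sum. The bound $\Delta(H)\le\beta n/\log n$ enters
our proof only in the application of McDiarmid's inequality.

\paragraph{Degeneracy.}
The full strength of arrangeability is needed only to count the different
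conditions in Claim~\ref{cl:safe}. Everywhere else it is enough that each
vertex has at most~$a$ earlier neighbours. We do not know whether
Theorem~\ref{thm:main} holds for all $a$-degenerate graphs.

\end{document}
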